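# Quasinormal modes and stability of dyonic black holes with axion hair at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole (BH) with electric and magnetic charges $q_E$, $q_M$ acquires hair from the axion-photon coupling $g$. Numerical work has shown that its quadrupole quasinormal modes (QNMs) depend on $q_M/q_E$, and that growing modes can appear at strong coupling. We treat the five coupled perturbations analytically for a massless axion, without expanding in $g$ or in the charges. We prove that the hair always lowers the light-ring frequency below that of the Reissner-Nordström BH with the same mass $M$ and total charge, and we derive the five eikonal QNMs, whose spacing measures $g$. We also prove that the highest unstable multipole equals, up to a universal additive constant, a background quantity $\Gamma$ with $\Gamma^2\asymp g^2q_E^2M/(M+|gq_M|)^3$. No mode grows at any coupling if $|q_E|\le\sqrt{2e}\,|q_M|$, and every dyonic BH is mode stable once $|gq_M^3|\ge Mq_E^2$. Thus a magnetic charge confines the axionic instability to a finite window of couplings.

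## I. Introduction

The ringdown of a BH is governed by its QNMs, so gravitational-wave data can test for additional fields near the horizon [1]. For the Reissner-Nordström (RN) BH, electric-magnetic duality makes the QNMs blind to how the total charge is divided between $q_E$ and $q_M$ [2].

An axion coupled to photons violates this duality and gives a dyonic BH a pseudo-scalar hair [3]. De Felice and Tsujikawa [4] derived the second-order action of perturbations in this Einstein-Maxwell-axion (EMA) theory. They found numerically that two $l=2$ QNMs vary with $q_M$ at fixed mass and total charge. Zhao, De Felice and Tsujikawa extended the computation to all five quadrupole families [5] and to their overtones and excitation [6]. They also found growing modes for some strongly coupled configurations [5].

For $q_M=0$, such an instability was discovered by Bošković *et al.* [7], who fitted its threshold numerically. For $q_M\neq0$, the analytic stability conditions known to us concern ghosts and high-frequency propagation [4,8], and they do not exclude growing modes. This leaves two questions. Does the hair break the RN degeneracy for all parameters? And which of these BHs are stable?

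In this letter we answer the first question for every BH that has an RN counterpart. We answer the second up to universal constants, and give explicit regions in which all multipoles are stable. The large-$l$ frequencies in Sec. III are obtained by a standard WKB expansion. All other results are exact identities or inequalities.

## II. Hairy BHs in EMA theory

We consider the action

$$
\mathcal S=\int d^4x\sqrt{-\det g_{\mu\nu}}\left[\frac{M_{\rm Pl}^2}{2}\mathcal R-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12(\nabla\phi)^2-\frac14g_{a\gamma\gamma}\phi F_{\mu\nu}\tilde F^{\mu\nu}\right].\tag{1}
$$

We use units with $M_{\rm Pl}^2=1/2$, in which the coupling is $g=\sqrt2M_{\rm Pl}g_{a\gamma\gamma}$. The products $gq_E$, $gq_M$ and the ratio $q_E/q_M$ are the same as in the normalization of Ref. [4]. The background is

$$
ds^2=-f\,dt^2+h^{-1}dr^2+r^2d\Omega^2,\qquad \partial_rA_0=\frac{\sigma Q}{r^2},\qquad A_\varphi=-q_M\cos\theta ,\tag{2}
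$$

where $\sigma=\sqrt{f/h}$ and $Q(r)=q_E+gq_M\phi(r)$. By a BH we mean an asymptotically flat solution of mass $M$, with $\phi(\infty)=0$, that is regular on and outside a nonextremal horizon $r=r_h$. Such a solution exists for every $g$ whenever $q_T\equiv(q_E^2+q_M^2)^{1/2}<r_h$ (Appendix C). Reflections allow us to take $g,q_E,q_M\ge0$. For $q_E=0$ the solution is the magnetic RN BH, so we assume $q_E>0$ unless stated otherwise.

It is convenient to use the coordinate $\rho=\int_{r_h}^rdr/(r\sqrt h)$. **A prime denotes $d/d\rho$.** We define

$$
H=\sqrt h=\frac{r'}{r},\quad K=\frac{f'}{2f},\quad w=\phi',\quad \varepsilon=\frac Qr,\quad p=\frac{q_M}{r},\quad \mu=gp,\tag{3}
$$

together with $\Theta=H+K$, $k=1-\varepsilon^2-p^2$, and the operator $D=d/d\rho+\Theta$. The field equations [4] become

$$
H'=HK-w^2,\quad DK=\varepsilon^2+p^2,\quad Dw=\mu\varepsilon,\quad \varepsilon'=\mu w-H\varepsilon,\quad p'=-Hp,\tag{4}
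$$

$$
H^2+2HK=1-p^2-G,\qquad G\equiv\varepsilon^2-w^2 .\tag{5}
$$

They imply $\Theta'=1-\Theta^2$. With $s\equiv1/\sinh\rho$ and a constant $c_0>0$, it follows that

$$
\Theta=\coth\rho,\qquad r\sqrt f=c_0\sinh\rho,\qquad K^2=s^2+p^2+G .\tag{6}
$$

In particular, $DY=(Y\sinh\rho)'/\sinh\rho$ for any function $Y$. We will also use

$$
R=\frac w\varepsilon,\qquad \kappa=K-s,\qquad u=\frac{w^2}{H},\qquad j=\frac{\mu\varepsilon}{w},\tag{7}
$$

where $j$ is needed only for $w\not\equiv0$. The first and third of these obey

$$
R'=\mu(1-R^2)-KR,\qquad Du=2u(j-K)-w^2+u^2.\tag{8}
$$

A subscript $m$ denotes the maximum over $r\ge r_h$. In Appendix C we prove that every BH satisfies

$$
0<Q\le q_E,\qquad 0\le R<1,\qquad \kappa\ge0,\qquad H,\,p,\,G<1,\tag{9}
$$

$$
Q\le q_Ee^{1/2-\mu},\qquad \varepsilon_m^2\le8\sqrt{G_m},\qquad 2j\ge K+3s,\tag{10}
$$

$$
4w^2\le2\quad(g^2\le2),\qquad\qquad 4w^2\le g^2\varepsilon^2\quad(g^2\ge2).\tag{11}
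$$

We can now compare a hairy BH ($gq_Eq_M\ne0$) with the RN BH. The Komar mass $m(r)=rK\sqrt f$ obeys $dm/dr=\sigma(\varepsilon^2+p^2)$ and tends to $M$, while $\sigma'=u\sigma$. As a function of $\xi=1/r$, the metric therefore satisfies

$$
\frac{df}{d\xi}=-2\sigma m,\qquad \frac{d^2f}{d\xi^2}=2\Pi,\qquad \Pi\equiv\sigma^2r^2(\varepsilon^2+p^2+uK).\tag{12}
$$

At infinity $\Pi\to q_T^2$. Differentiating with the help of Eqs. (4), (6) and (8) gives

$$
\Pi'=\sigma^2r^2u\left[3u\Theta+\Theta(2j-K)-3s^2\right].\tag{13}
$$

This is positive, because $2j-K\ge3s$ and $\Theta>s$. Hence $\Pi<q_T^2$, and integrating Eq. (12) twice from $\xi=0$ yields

$$
f(r)<f_{\rm RN}(r)\equiv1-\frac{2M}{r}+\frac{q_T^2}{r^2}\qquad(r\ge r_h).\tag{14}
$$

Suppose that $q_T\le M$, so that an RN BH with the same $M$ and $q_T$ exists. By Eq. (14), its horizon radius is smaller than $r_h$. Light rings of the hairy BH are the zeros of $\Psi=2f+\xi\,df/d\xi$, and Eq. (12) gives

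$$
\Psi<2-6M\xi+4q_T^2\xi^2,\qquad d\Psi/d\xi\le-6M+8q_T^2\xi .
$$

The first bound is nonpositive from $r=2M$ down to the RN horizon, and the second is negative for $r\ge2M$. There is thus exactly one light ring $r=r_c$, and it is a nondegenerate maximum of $f/r^2$. By Eq. (14), its frequency $\Omega_c=\sqrt{f(r_c)}/r_c$ obeys

$$
\boxed{\ \Omega_c<\Omega_c^{\rm RN}(M,q_T)\quad\text{whenever } gq_Eq_M\neq0 .\ }\tag{15}
$$

Equality holds when $gq_Eq_M=0$, since there is then no hair.

## III. Quasinormal modes

We set $L=l(l+1)$ and $\lambda=L-2$, and first take $l\ge1$. Appendices A and B reduce the action of Ref. [4] to five fields. These are the axion perturbation $\chi$, the odd and even vector perturbations $A$ and $E$, and the even and odd gravitational perturbations $x$ and $y$. With $dr_*=dr/\sqrt{fh}$, the result is

$$
\mathcal S^{(2)}=\frac12\int dt\,dr_*\left(|\dot\psi|^2-f\,\mathcal U\right),\qquad
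\psi=r\left(\chi,\frac{A}{\sqrt L},\frac{E}{\sqrt L},\sqrt{\frac\lambda L}\,x,\sqrt{\frac\lambda L}\,y\right),\tag{16}
$$

$$
\begin{aligned}
\mathcal U={}&\frac1L\Big[(A'+HA+2pB)^2+(LT+2\varepsilon B)^2+\lambda(x'-B)^2\\
&\qquad+\lambda(y'+2Hy)^2+(\lambda y+2\varepsilon A-2pE)^2\Big]\\
&+A^2+X^2+2g\varepsilon A\chi+\chi'^2+L\chi^2-B^2-4wB\chi\\
&+\beta\,(2J-\lambda x+2\Theta B-2w\chi'-k\beta).
\end{aligned}\tag{17}
$$

Here we abbreviate

$$
X=E+\mu\chi,\qquad LT=E'+HE-gwA,\qquad J=\varepsilon X+pA .
$$

The metric perturbations $B$ and $\beta$ are fixed algebraically by

$$
B=H\beta-w\chi,\qquad \Delta\,\beta=2(\varepsilon E+pA)+2(K-H)w\chi-\lambda x,\tag{18}
$$

where $\Delta=L+2H(K-H)>0$. For $l=1$, the fields $x$ and $y$ drop out.

The equations of motion take the form $\ddot\psi=-\mathcal H\psi$, with $\mathcal H=-\partial_{r_*}^2+(\text{lower-order terms})$. The lower-order coefficients are bounded and vanish as $r_*\to\pm\infty$. This includes $l=1$, where $\Delta$ and the right-hand side of its equation in (18) both fall off as $1/r$. Hence $\mathcal H$ is self-adjoint on $L^2(dr_*)$, with essential spectrum $[0,\infty)$.

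QNMs behave as $e^{-i\omega t\pm i\omega r_*}$ for $r_*\to\pm\infty$. A growing QNM is therefore square integrable and has $\omega^2<0$. Since $f\,dr_*=c_0\sinh\rho\,d\rho$, the variational principle shows that one exists if and only if

$$
I\equiv\int_0^\infty\mathcal U\,\sinh\rho\,d\rho<0\tag{19}
$$

for some compactly supported $\psi$.

Before studying the sign of $I$, we compute the damped modes for $l\to\infty$ on a fixed background with $q_T\le M$. Expanding Eq. (17), we find

$$
r^2\mathcal U=|\psi'|^2+L|\psi|^2+\sqrt L\,\psi^{\rm T}\mathcal N\psi+\dots,
$$

$$
\tfrac12\psi^{\rm T}\mathcal N\psi=g\psi_\chi(\varepsilon\psi_A+p\psi_E)-2\psi_x(p\psi_A+\varepsilon\psi_E)+2\psi_y(\varepsilon\psi_A-p\psi_E).\tag{20}
$$

The dots stand for terms $\psi\psi$ and $\psi\psi'$ with coefficients of order $L^0$.

The matrix $\mathcal N$ couples the two photons to the other three fields, as in axion-photon-graviton mixing in an external field [9]. On the photon subspace,

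$$
\mathcal N^2=4(\varepsilon^2+p^2)\mathbb 1+g^2(\varepsilon,p)^{\rm T}(\varepsilon,p).
$$

The eigenvalues of $\mathcal N$ are therefore $2\nu\sqrt{\varepsilon^2+p^2}$, with $\nu=0,\ \pm1,\ \pm\sqrt{1+g^2/4}$. They are distinct for $g\neq0$.

Near $r_c$, low overtones have $\psi'\sim L^{1/4}\psi$. After integration by parts the $\psi\psi'$ couplings are antisymmetric, so they have no diagonal elements in the eigenbasis of $\mathcal N$. The gaps are of order $\sqrt L$, so these couplings shift $\omega^2$ only at order $(L^{1/4})^2/\sqrt L=1$. The barrier-top WKB formula [10] then applies to each branch, as in the coupled eikonal analysis of Ref. [11], and gives

$$
\boxed{\ \omega_{\nu n}=\Omega_c\left[l+\frac12+\nu\,\frac{\sqrt{Q(r_c)^2+q_M^2}}{r_c}\right]-i\left(n+\frac12\right)\Lambda_c+O(l^{-1}).\ }\tag{21}
$$

Here $n$ is the overtone number, and $\Lambda_c^2=-\partial_{r_*}^2(f/r^2)/(2\Omega_c^2)$ is evaluated at $r_c$.

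By Eq. (15), all five families of a hairy BH oscillate more slowly at large $l$ than those of the RN BH. This extends the degeneracy breaking of Ref. [4] to all couplings and charge ratios, and fixes its sign in the eikonal regime. Moreover, the splitting of the outer pair divided by that of the inner pair tends to

$$
\sqrt{1+g_{a\gamma\gamma}^2M_{\rm Pl}^2/2}\,.\tag{22}
$$

This ratio is independent of the mass, the charges and the axion profile.

## IV. Growing modes

The quantity that controls the instability is

$$
\Gamma^2\equiv g^2G_m=g^2\max_{r\ge r_h}\left[\frac{Q^2}{r^2}-r^2h\,(\partial_r\phi)^2\right].\tag{23}
$$

In this section, $\simeq$ denotes equality up to terms $DY$, which do not contribute to $I$.

**The monopole.** For $l=0$ and $\omega\neq0$, the constraints give $\beta=w\chi/H$ and leave $\chi$ as the only field (Appendix B). Equation (17) then reduces to $\mathcal U\simeq\chi'^2+(\mu^2+2Du)\chi^2$. We add $D[(\kappa-u)\chi^2]$, in the manner of an $S$-deformation [12]. Using Eq. (8) and $D\kappa=w^2+\kappa^2+2\kappa s$, we obtain

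$$
\mathcal U\simeq[\chi'+(\kappa-u)\chi]^2+[\mu^2+2u(j-s)+2\kappa s]\chi^2 .\tag{24}
$$

This is nonnegative by Eqs. (9) and (10). The monopole therefore never grows.

**A sum of squares for $l\ge1$.** The relations (18) solve the Hamiltonian constraint

$$
\mathcal C\equiv2B'+4HB-2D(H\beta)+2w\chi'-L\beta+2J-\lambda x=0\tag{25}
$$

in one particular gauge. Appendix B shows that $\mathcal C$, and $I$ on $\mathcal C=0$, are invariant under

$$
\begin{gathered}
\delta\chi=w\zeta,\qquad \delta A=-2pH\zeta,\qquad \delta E=-2\varepsilon H\zeta,\qquad \delta x=H\zeta,\\
\delta\beta=\zeta'+H\zeta,\qquad \delta B=(H\zeta)'+L\zeta/2 .
\end{gathered}\tag{26}
$$

Given compactly supported data, we solve $B+\delta B=0$ outward, starting from $\zeta=0$ near the horizon. The solution is $O(e^{-L\rho/2})$ at infinity, so no boundary terms arise. The gauge $B=0$ is the linearized inverse mean curvature flow of Geroch and Jang [13].

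In this gauge, Eq. (25) turns the last line of Eq. (17) into $L\beta^2-4w\beta\chi'+D(H\beta^2)$. We have $L\beta^2-4w\beta\chi'\ge-4w_m^2\chi'^2/L$. Dropping nonnegative squares then gives

$$
I\ge\int_0^\infty\left(A^2+\mathcal P-\frac{4w_m^2}{L}\chi'^2\right)\sinh\rho\,d\rho,\tag{27}
$$

$$
\mathcal P\equiv LT^2+X^2+\chi'^2+L\chi^2+2g\varepsilon A\chi .
$$

For $q_E=0$ we have $\varepsilon=w=0$, and $I\ge0$ is manifest.

The key step is to rearrange $\mathcal P$. With $\gamma\equiv1-R^2=G/\varepsilon^2$, Eq. (8) gives

$$
D[R(2E\chi+\mu\chi^2)]=2R(LT+gwA)\chi+2RX\chi'+\gamma(2\mu E\chi+\mu^2\chi^2).
$$

Subtracting this from $\mathcal P$, we find

$$
\mathcal P\simeq L(T-R\chi)^2+(\chi'-RX)^2+\gamma\,(E^2+L\chi^2+2g\varepsilon A\chi).\tag{28}
$$

This is a Bogomolny-type identity [14] with a position-dependent coefficient. In flat space, the screening cloud $Q=q_Ee^{-\mu}$ of Fischler and Preskill [15] has $R=1$, and the destabilizing term $A\chi$ cancels completely. It survives here only because gravity makes $R<1$.

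Assume that $4w_m^2\le L$, and let $b=1-4w_m^2/L$. We apply Eq. (28) to the fraction $b$ of $\mathcal P$. The $\chi'^2$ term in the remaining fraction cancels the last term of Eq. (27). With $\gamma_b=1-bR^2>0$, the integrand is then bounded below by

$$
A^2+\gamma_b(L\chi^2+2g\varepsilon A\chi)=(A+\gamma_bg\varepsilon\chi)^2+\gamma_b(L-\gamma_bg^2\varepsilon^2)\chi^2 .
$$

Consequently, the multipole $l$ has no growing mode if

$$
4w_m^2\le L\qquad\text{and}\qquad g^2\left(G+\frac{4w_m^2w^2}{L}\right)\le L\quad\text{for all } r.\tag{29}
$$

**The highest unstable multipole.** Equations (9) and (10) give $w_m^2\le8$ and $g^2w_m^4\le64\Gamma^2$. Hence Eq. (29) holds whenever $L\ge\Gamma^2+256$. Conversely, Appendix D constructs perturbations with $I<0$ for $l$ almost as large as $\Gamma$. There is therefore a number $C$, independent of $g$ and of the BH, such that

$$
\boxed{\ \begin{aligned}&l(l+1)\ge\Gamma^2+256&&\Longrightarrow\quad\text{no growing mode},\\ &C\le l\le\Gamma-C&&\Longrightarrow\quad\text{a growing mode exists}.\end{aligned}\ }\tag{30}
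$$

Every BH with $\Gamma\ge2C+1$ is thus unstable, and its highest unstable multipole is $\Gamma+O(1)$, uniformly over all parameters. At the other end, Eqs. (11) and (29) show that all multipoles are stable for $\Gamma^2\le1/128$.

For $q_M=0$ we have $\Gamma=gq_E/r_h$. The numerical threshold of Ref. [7] for $q_E\ll M$, whose coupling is $k_a=g/2$, reads $\Gamma\approx l+1.45$. This agrees with Eq. (30).

**Dependence on the charges.** In Appendix C we prove that

$$
\Gamma^2\asymp\frac{g^2q_E^2M}{(M+gq_M)^3},\qquad\qquad \Gamma^2\le1.4\,\frac{Mq_E^2}{gq_M^3},\tag{31}
$$

where $\asymp$ means that the ratio of the two sides lies between two positive universal constants.

We can also give explicit stable regions. If $g^2\varepsilon_m^2\le2$, then Eq. (11) shows that Eq. (29) holds for all $L\ge2$. By Eqs. (9) and (10),

$$
g\varepsilon\le\frac{gq_E}{r_h},\qquad g\varepsilon\le\frac{q_E}{q_M}\,\mu e^{1/2-\mu}\le\frac{q_E}{\sqrt e\,q_M}.\tag{32}
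$$

Suppose instead that $gq_M^3\ge Mq_E^2$. Since $K>p$, we have $m>q_M\sqrt f$ and so $M\ge q_M$. Equation (32) then gives $g^2w_m^4\le e^{-2}$, and with Eq. (11) this yields $4w_m^2\le2$. The left-hand side of the second condition in Eq. (29) is at most $1.4+2e^{-2}<2$.

We conclude that **no multipole $l\ge0$ has a growing mode** if any one of the following holds:

$$
\boxed{\ |gq_E|\le\sqrt2\,r_h,\qquad\text{or}\qquad |q_E|\le\sqrt{2e}\,|q_M|,\qquad\text{or}\qquad|gq_M^3|\ge Mq_E^2 .\ }\tag{33}
$$

The second condition does not involve the coupling. It holds for any magnetic fraction $|q_M|/q_T\ge0.395$.

Finally, fix $q_T<r_h$ and vary $g$. Equation (14) and the bound $f\ge1-2M/r$ of Appendix C keep $M$ between $r_h/2$ and $r_h$. By Eq. (31), $\Gamma$ first grows linearly with $g$, reaches a value of order $q_E/q_M$ at $g\sim r_h/q_M$, and then falls as $g^{-1/2}$. For sufficiently large $q_E/q_M$, the BH is therefore unstable in the window

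$$
\frac{r_h}{q_E}\lesssim g\lesssim\frac{r_hq_E^2}{q_M^3},\tag{34}
$$

and stable on both sides of it, with the edges determined up to universal factors. For $q_M=0$ the upper edge is absent.

## V. Conclusion

We have studied the QNMs of dyonic BHs with a massless axion at arbitrary coupling. The hair strictly lowers the light-ring frequency, so the RN degeneracy is broken for every hairy BH with $q_T\le M$. At large $l$ the spectrum is a quintet whose relative spacing depends on $g_{a\gamma\gamma}M_{\rm Pl}$ alone.

The growing modes are controlled by the single number $\Gamma$. They are absent at every coupling if the magnetic fraction exceeds about $0.4$. For any $q_M\neq0$, they also disappear when the coupling is strong enough.

Several points remain open. First, we have not optimized the constants in Eqs. (30) and (31), so the exact thresholds of the lowest multipoles still require numerical work. Second, we have established mode stability, which is weaker than decay or nonlinear stability. Third, Eq. (21) is asymptotic and need not be accurate at $l=2$. Finally, our bounds use the massless, static equations, and an axion mass or BH spin would require new ones.

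## Appendix A: Second-order action of perturbations

We start from the Lagrangian in Appendix A of Ref. [4], with $m_\phi=0$. Its even-parity metric amplitudes are $H_0,H_1,H_2,h_1$. We call the odd-parity ones $W_0,W_1$ (there $Q,W$), and write $a=\delta A$, $\chi=\delta\phi$ and $N=\sqrt{fh}$. We also define

$$
\mathcal X=\dot W_1-W_{0,r}+\frac{2W_0}{r},\qquad \mathcal F=\delta A_{0,r}-\dot{\delta A}_1,\qquad \mathcal V=rH_2-Lh_1-2r^2\phi_{,r}\chi,
$$

$$
\mathcal Y=g\phi_{,r}a-\frac{Qh_1}{r^2},\qquad \mathcal Z=\frac Q2(H_0-H_2)-gq_M\chi .
$$

After regrouping with the background equations, that Lagrangian is $\mathcal L_1+\mathcal L_2$, where

$$
\begin{aligned}
\mathcal L_1={}&\frac{L\mathcal X^2}{8\sigma}-\frac{LQ\mathcal Xa}{r^2}+\frac{L(\lambda r^2+4q_M^2)}{8r^4N}(W_0^2-N^2W_1^2)+\frac{r^2\mathcal F^2}{2\sigma}+\mathcal F\mathcal Z\\
&+\frac{Lq_M}{r^2}\Big[W_0\Big(\mathcal Y+\frac{\delta A_0}{N}\Big)-NW_1\delta A_1\Big]+L\Big[\frac{\delta A_0^2}{2N}-\frac{N\delta A_1^2}{2}+\mathcal Y\,\delta A_0\Big],
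\end{aligned}\tag{A1}
$$

$$
\begin{aligned}
\mathcal L_2={}&\frac{L\dot a^2+r^2\dot\chi^2}{2N}+\frac{L(H_1+\dot h_1)^2}{8\sigma}+\frac{H_1\dot{\mathcal V}}{2\sigma}-\frac{LN}{2}\Big(a_{,r}+\frac{q_Mh_1}{r^2}\Big)^2\\
&-\frac{\sigma La}{2r^2}\big[La+2gQ\chi-q_M(H_0-H_2)\big]-\frac{r^2N\chi_{,r}^2+\sigma L\chi^2}{2}\\
&+\frac{LNh_1^2}{4r^2}+LN\phi_{,r}h_1\chi+\frac{r^2N\phi_{,r}}{2}\chi_{,r}(H_0+H_2)+\frac{\sigma\varepsilon^2}{8}H_0^2\\
&+\frac{H_0}{4}\Big[LNh_{1,r}-rNH_{2,r}+\sigma\Big(p^2-1-\frac L2\Big)H_2+L\sigma\Big(\frac{h_{,r}}2+\frac hr\Big)h_1\Big]\\
&+\frac{H_2}{8}\Big[\sigma(1-p^2)H_2-LN\Big(\frac{f_{,r}}f+\frac2r\Big)h_1\Big].
\end{aligned}\tag{A2}
$$

The same expression applies to $l=0,1$. For these multipoles the gauge conditions are either empty or can be imposed algebraically, so no field equation is lost.

## Appendix B: Dynamical perturbations

We introduce an auxiliary field $d$ through

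$$
\frac{r^2\mathcal F^2}{2\sigma}+\mathcal F\mathcal Z\ \to\ Ld\,\mathcal F-\frac{\sigma(Ld-\mathcal Z)^2}{2r^2}.
$$

This cancels the $H_0^2$ term. The fields $\delta A_0$ and $\delta A_1$ can then be eliminated algebraically, after which $\mathcal L_1$ becomes

$$
\frac{L\dot d^2}{2N}-\frac{LN}{2}(d_{,r}-\mathcal Y)^2-\frac{\sigma(Ld-\mathcal Z)^2}{2r^2}+\frac{L\mathcal X^2}{8\sigma}+\frac{L\mathcal X(q_Md-Qa)}{r^2}+\frac{L\lambda(W_0^2-N^2W_1^2)}{8r^2N}.
$$

We replace the two terms containing $\mathcal X$ by $L\vartheta\mathcal X/r^2-2\sigma L(\vartheta-q_Md+Qa)^2/r^4$, and eliminate $W_0$, $W_1$ and $H_1$. For $l=1$, the $W_i$ are multipliers that set $\vartheta=0$ when $\omega\ne0$. We now define

$$
A=\frac{La}{r},\quad E=\frac{Ld}{r},\quad \beta=\frac{H_2}{2},\quad B=\frac{LHh_1}{2r},\quad \vartheta=\frac{\lambda r^2y}{2L},\quad v=\frac{H\mathcal V}{2r}=H\beta-B-w\chi .
$$

The Lagrangian takes the form

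$$
\mathcal L=\frac{r^2}{2N}\left[\dot\chi^2+\frac{\dot A^2+\dot E^2+\lambda\dot y^2-4\dot v(\dot v+\dot B)}{L}\right]-\frac\sigma2\,\mathcal U+\frac\sigma4H_0\,\mathcal C,\tag{B1}
$$

where $\mathcal U$ and $\mathcal C$ are Eqs. (17) and (25) evaluated at $x=0$.

For $l=0$, the fields $h_1,a,W_i$ are absent. The equations for $\delta A_0,\delta A_1$ make the charge perturbation constant, and $H_1$ imposes $\dot v=0$. For $\omega\ne0$ this gives $E=v=0$, as used in Sec. IV.

**Gauge invariance.** The field $x$ represents an area-preserving deformation of the spheres, and Eq. (26) is a spatial diffeomorphism. The invariance can be checked directly. Substituting Eq. (26) into Eq. (25) and using Eqs. (4) and (5) gives $\delta\mathcal C=0$. The second line of Eq. (17) is invariant by itself.

For the remaining terms, let $T_A=(A'+HA+2pB)/L$, $T_E=T+2\varepsilon B/L$ and $T_x=\lambda(x'-B)/L$. Half of their variational derivatives, taken with the measure $\sinh\rho\,d\rho$, are

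$$
\begin{aligned}
\mathcal E_A&=-T_A'-KT_A-gwT_E+A+g\varepsilon\chi+p\beta,\\
\mathcal E_E&=-T_E'-KT_E+X+\varepsilon\beta,\\
\mathcal E_\chi&=-D(\chi'-w\beta)+\mu X+g\varepsilon A+L\chi-2wB+\mu\varepsilon\beta,\\
\mathcal E_x&=-DT_x-\lambda\beta/2,\\
\mathcal E_B&=2pT_A+2\varepsilon T_E-T_x-B-2w\chi+\Theta\beta,\\
\mathcal E_\beta&=J-k\beta-w\chi'+\Theta B-\lambda x/2 .
\end{aligned}
$$

Collecting the coefficient of each field, with $DH=k$ and $D\Theta=1$, we find

$$
w\mathcal E_\chi+H(\mathcal E_x-2p\mathcal E_A-2\varepsilon\mathcal E_E-D\mathcal E_B)+\frac L2\mathcal E_B-\mathcal E_\beta'-K\mathcal E_\beta=-\frac K2\,\mathcal C .\tag{B2}
$$

Hence $\delta I=-\int K\zeta\,\mathcal C\sinh\rho\,d\rho$, which vanishes on the constraint surface.

**Canonical variables.** Under Eq. (26) we have $\delta v=-\Delta\zeta/2$. The choice $\zeta=2v/\Delta$ therefore trades $v$ for $x$, which generalizes Moncrief's variable [16]. At $v=0$, the constraint (25) reduces to Eq. (18).

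In terms of the new fields and $\zeta=x/H$, the fields $(\chi,A,E,v,B)$ in Eq. (B1) are

$$
\big(\chi-w\zeta,\ \ A+2pH\zeta,\ \ E+2\varepsilon H\zeta,\ \ \Delta\zeta/2,\ \ B-x'-L\zeta/2\big).
$$

Equation (18) gives $\Delta B=2H(\varepsilon E+pA)-Lw\chi-\lambda Hx$. With this relation, the products of $\dot x$ with $\dot\chi,\dot A,\dot E$ cancel in the bracket of Eq. (B1) and leave $2\lambda\dot x^2/L$. We integrate the remaining $\dot x\dot x'$ term by parts, using the measure $r^2dr_*\propto r^4d\rho/\sinh\rho$. The other terms quadratic in $\dot x$ then sum to

$$
-\frac{\dot x^2}{L}\left[\frac{\Delta'}{H}+\Delta+(\Delta-L)\frac{w^2}{H^2}-4(\varepsilon^2+p^2)\right]=-\frac{\lambda\dot x^2}{L},
$$

where we used Eqs. (4) and (5). This proves Eq. (16).

The five variables of Ref. [4] are algebraic combinations of the components of $\psi$, with coefficients regular at the horizon. The QNM boundary conditions are therefore the same.

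## Appendix C: Bounds on the background

We repeatedly use the fact that $DY\ge0$ implies $Y\ge0$ if $Y\sinh\rho\to0$ at the horizon. Near $\rho=0$ we have $K=1/\rho+O(\rho)$, $H=k\rho/2+O(\rho^3)$ and $w=\mu\varepsilon\rho/2+O(\rho^3)$. If $gq_M=0$, then $w=0$, and the steps that divide by $\mu$ or $w$ are not needed.

**Signs.** Since $DQ'=\mu^2Q$, the function $Q$ has a fixed sign and $|Q|$ is nondecreasing. Thus $0<Q\le q_E$ and $w\ge0$. From $D\kappa=\varepsilon^2+p^2$ we get $\kappa\ge0$. Equation (4) also gives

$$
G'=2Kw^2-2HG,\qquad (G\sinh^2\rho)'=2K\varepsilon^2\sinh^2\rho .\tag{C1}
$$

Hence $G>0$. Equations (5) and (6) then yield the rest of Eq. (9), as well as $K>p$ and $2HK<1-H^2$.

**Screening.** The ratio $Z=R/H$ obeys

$$
HZ'=\mu(1-H^2Z^2)-Z(2HK-w^2)\ge(1-H^2)(\mu-Z)+H^2\mu(1-Z^2).
$$

On the horizon $Z=\mu/k\ge\mu$. Wherever $Z<\min(1,\mu)$ it would be increasing, while $\mu$ decreases. Therefore

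$$
Z\ge\min(1,\mu),\qquad \ln\frac{q_E}{Q}=\int_0^\mu Z\,d\mu\ge\mu-\frac12 .\tag{C2}
$$

**The bound on $\varepsilon_m$.** Let $Y=\int_0^\rho\varepsilon^2\sinh\rho\,d\rho$. Since $K\sinh\rho\ge Y$, Eq. (C1) gives $\sqrt G\sinh\rho\ge Y$. For any $\rho_1$ and $0\le t\le1$, we have

$$
\varepsilon(\rho_1+t)\ge e^{-t}\varepsilon(\rho_1),\qquad \frac{\sinh(\rho_1+t)}{\sinh(\rho_1+1)}\ge\frac{\sinh t}{\sinh1}.
$$

It follows that

$$
\sqrt{G(\rho_1+1)}\ge\varepsilon(\rho_1)^2\int_0^1e^{-2t}\frac{\sinh t}{\sinh1}\,dt>\frac{\varepsilon(\rho_1)^2}{8}.
$$

**The bounds on $w$.** We have $Dw=gp\varepsilon\le gD\kappa/2$, so $w\le g\kappa/2$. Since $\kappa=\tanh(\rho/2)-H<1$, the first part of Eq. (11) follows. For $g^2\ge2$, Eq. (8) and $K>p$ give $R'<pg(1/2-g^2/4)\le0$ at $R=g/2$. As $R(0)=0$, this proves the second part.

**The bound on $j$.** Because $(\varepsilon/\mu)'=w$, we have $D(\varepsilon w/\mu)=\varepsilon^2+w^2$. This lies between $\varepsilon^2$ and $2D\kappa$. Since $K\sinh\rho$ increases, comparison with Eq. (C1) gives

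$$
\varepsilon w\le2\mu\kappa,\qquad \mu G\le2K\varepsilon w .\tag{C3}
$$

The first inequality implies $w^2\le2\mu^2+\kappa^2/2$. Using $Dj=\mu^2+2Kj-j^2$, we find that $\alpha\equiv2j-K-3s$ obeys

$$
\alpha'+\left(H+3s+\frac\alpha2\right)\alpha=2\mu^2-w^2+\frac{\kappa^2}{2}+4\kappa s\ge0 .
$$

The function $\alpha$ is bounded near $\rho=0$, where the integrating factor vanishes as $\rho^3$. Hence $\alpha\ge0$, which completes Eq. (10).

**The maximum of $G$.** Let $G(\rho_0)=G_m$. Then $G'(\rho_0)=0$, even if $\rho_0=0$. Equations (C1)–(C3) give $G'\ge HG(\mu Z-2)$, which is positive wherever $\mu>2$ and $\rho>0$.

Next, $(Kw^2)'\ge-3\Theta Kw^2$, so that

$$
G''+(3\Theta+2H)G'\ge-(6H^2+8HK)G\ge-6G_m .
$$

Thus $G''\ge-6G_m$ wherever $G'<0$. For $\rho\ge\rho_0$ we conclude that

$$
\mu\le2,\qquad G\ge G_m\left[1-3(\rho-\rho_0)^2\right].\tag{C4}
$$

**The size of $\Gamma$.** Since $\sigma\le1$ and $m\le M$, we have $f_{,r}=2\sigma m/r^2\le2M/r^2$, and so $h\ge f\ge1-2M/r$. Equation (C1) integrates to

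$$
r^2fG=\int_{r_h}^r\frac{2\sigma mQ^2}{r^2}\,dr .\tag{C5}
$$

Let $\Xi=Mq_E^2/(gq_M^3)$. For $r\ge3M$, Eqs. (10) and (C5) give $g^2G\le3\Xi\mu^2e^{1-2\mu}\le3\Xi/e$. For $r\le3M$ we have $1\le3M\mu/(gq_M)$, and so

$$
g^2G\le g^2\varepsilon^2\le3\Xi\mu^3e^{1-2\mu}\le\frac{81}{8e^2}\,\Xi .
$$

Hence $\Gamma^2\le1.4\,\Xi$. This also gives the upper bound in the first relation of Eq. (31) when $gq_M\ge M$.

For $gq_M\le M$, we use $m(r_h)\le r_h/2$, $q_M<r_h$ and $\varepsilon^2\le\min(8,q_E^2/r^2)$. Integrating $dm/dr$ gives $M\le3r_h/2+6q_E$. Therefore $G\le\min(1,q_E^2/r_h^2)\le57q_E^2/M^2$, as required.

For the lower bound, let $r_1=4M+gq_M$. For $r\ge r_1$ we have $\sigma^2,h\ge1/2$, $\mu\le1$ and $Z\le\sqrt2$. The integral in Eq. (C2) then gives $\sigma Q^2\ge q_E^2/24$, and integrating $dm/dr$ gives $M\ge q_T^2/(24r_1)$. Thus $m\ge M-q_T^2/r\ge M/2$ for $r\ge48r_1$. Evaluating Eq. (C5) at $r=96r_1$, we obtain $G\ge Mq_E^2/(24\cdot96^3r_1^3)$. This completes Eq. (31).

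**Existence.** Fix $r_h>q_T$ and $gq_M>0$. The background equations can be written as

$$
(r\sigma h)_{,r}=\sigma k,\qquad (r^2\sigma h\phi_{,r})_{,r}=\frac{\sigma gq_MQ}{r^2},\qquad (\ln\sigma)_{,r}=r\phi_{,r}^2 .
$$

We replace $Q$ by $\min(Q,q_E)$ on the right-hand sides, so that $k\ge k_0\equiv1-q_T^2/r_h^2>0$. For each horizon value $Q_h\ge0$, the integrated equations have a unique regular local solution by contraction.

Since $\sigma$ increases, these equations give $0\le r\phi_{,r}\le gq_Mq_E/(k_0r_hr)$. The solution is therefore global and asymptotically flat, and $Q(\infty)$ is continuous in $Q_h$. It vanishes for $Q_h=0$ and exceeds $q_E$ for $Q_h=q_E$. Some intermediate $Q_h$ thus gives $Q(\infty)=q_E$, and for this solution the replacement has no effect.

## Appendix D: Perturbations with negative energy

Let $L\le\Gamma^2$ be large, and set $\delta=L^{-1/4}$. All constants implied by $O(\cdot)$ in this appendix are universal. We take $\chi=\chi_0((\rho-\rho_0)/\delta)$, where $\chi_0\not\equiv0$ is a fixed smooth function supported in $[1,2]$. We define

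$$
\eta=\chi'-\mu R\chi,\qquad \tau=\eta'+(H-K)\eta,
$$

and choose the other fields as

$$
E=R\eta,\qquad A=\frac{\tau-L\chi}{g\varepsilon},\qquad x=\frac{2}{\lambda}\left[\varepsilon E+pA+(K-H)w\chi\right],\qquad y=0 .
$$

Equation (18) then gives $\beta=0$ and $B=-w\chi$. Equation (8) gives $\chi'-RX=\gamma\eta$ and $T-R\chi=\mu\gamma\eta/L$. Inserting these relations into Eqs. (17) and (28), we obtain

$$
\begin{aligned}
\mathcal U\simeq{}&\gamma\left[\frac{(L\chi-\tau)^2}{g^2G}-L\chi^2+2\tau\chi+\eta^2+\frac{\gamma\mu^2\eta^2}{L}\right]+\frac{(A'+HA-2pw\chi)^2}{L}\\
&+3w^2\chi^2-4\varepsilon wT\chi+\frac{4\varepsilon^2w^2\chi^2+\lambda(x'+w\chi)^2+4(\varepsilon A-pE)^2}{L}.
\end{aligned}\tag{D1}
$$

We now estimate each term on the support of $\chi$. By Eqs. (9), (10) and (C4), the quantities $H,R,\mu,p,\varepsilon$ and $\varepsilon'/\varepsilon$ are $O(1)$, and $K\le\coth\delta$. By Eqs. (4) and (8), each derivative costs at most a factor $O(\delta^{-1})$. Hence $\eta=O(\delta^{-1})$, $\tau=O(\delta^{-2})$ and $\tau'=O(\delta^{-3})$.

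Equation (C4) gives $g^2G\ge\Gamma^2(1-12\delta^2)\ge L/2$. Combining it with Eq. (10), we find

$$
w^2\le\varepsilon^2\le\frac{64G_m}{\varepsilon^2}=O(\gamma),\qquad \frac1{g^2\varepsilon^2}=\frac{\gamma}{g^2G}=O\!\left(\frac\gamma L\right),\qquad p^2=O\!\left(\frac\gamma L\right).
$$

It follows that

$$
A=O(\sqrt{\gamma L}),\qquad A'=O(\sqrt{\gamma L}/\delta),\qquad T=O(1),\qquad x'=O(\sqrt\gamma).
$$

The second line of Eq. (D1) is therefore $O(\gamma)$, and the last term of the first line is $O(\gamma\delta^{-2})$. Since $L\delta^2=\delta^{-2}=\sqrt L$, the right-hand side of Eq. (D1) is at most

$$
\gamma\left[-L\left(1-\frac{L}{\Gamma^2}\right)\chi^2+O(\sqrt L)\right].
$$

The weight $\gamma\sinh\rho$ varies by a bounded factor over the support. Hence $I<0$ as soon as $\sqrt L\,(1-L/\Gamma^2)$ exceeds a universal constant. Finally,

$$
\sqrt L\left(1-\frac L{\Gamma^2}\right)\ge\frac{\sqrt L\,(\Gamma-\sqrt L)}{\Gamma}\ge\frac12\min\left(\sqrt L,\ \Gamma-\sqrt L\right),
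$$

which proves the second statement in Eq. (30).
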